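\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\CB}{\mathcal{CB}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spa}{span}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\hd}{\widehat\otimes_{d_p^o}}
\newcommand{\hm}{\widehat\otimes_{\min}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of operator $p$-compact mappings]{The ideal of operator $p$-compact mappings is regular exactly when $p=2$}
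\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when operator $p$-compactness can be tested in the bidual. Every map that is operator $p$-compact into the bidual of its codomain is operator $q$-compact into the codomain itself if and only if $p\le 2\le q$. Thus the ideal of operator $p$-compact maps is regular for $p=2$ and for no other $p$, whereas its Banach space counterpart is always regular. For $p>2$ there is a counterexample from the trace class to the compact operators. We also remove all the local reflexivity hypotheses from the regularity theorems of Ch\'avez-Dom\'inguez, Dimant and Galicer, and the coexactness hypothesis from their characterization of completely $p$-summing maps.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Grothendieck \cite{Gro}, each compact subset of a Banach space lies in the closed convex hull of a sequence that tends to zero. Sinha and Karn \cite{SK} turned this description into a scale. A set is relatively $p$-compact if it consists of sums $\sum_n\alpha_nx_n$, where $(x_n)$ is a fixed $p$-summable sequence and $(\alpha_n)$ ranges in the unit ball of $\ell_{p'}$. A map is $p$-compact if it sends the unit ball to such a set. These properties can be tested in the bidual: a map $T:X\to Y$ is $p$-compact, with the same norm, as soon as it is $p$-compact into $Y''$ \cite{DPS,GLT,Pie}. In the language of operator ideals, the $p$-compact maps form a \emph{regular} ideal.

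Ch\'avez-Dom\'inguez, Dimant and Galicer \cite{CDG19,CDG} carried the theory over to operator spaces, extending Webster's operator compactness \cite{Web}. Sequences are replaced by elements $w=(w_{ij})$ of Pisier's space $\Sc_p[W]$, and each such $w$ defines a map $\Theta^w:\Sc_p'\to W$ by $(\alpha_{ij})\mapsto\sum\alpha_{ij}w_{ij}$. A map $T:V\to W$ is \emph{operator $p$-compact}, written $T\in\K_p^o(V,W)$, if for some $w$ it sends the matrix unit ball of $V$ into the image under $\Theta^w$ of the matrix unit ball of $\Sc_p'$.

The main theorem on regularity in \cite{CDG} concerns the closely related ideal $\Nu_o^p$ of completely right $p$-nuclear maps. Let $\iota_W:W\to W''$ be the canonical embedding. Then \cite[Thm.~7.13]{CDG} says that $\iota_WT\in\Nu_o^p$ implies $T\in\Nu_o^p$, provided that $V'$ has the completely metric approximation property, $V$ is strongly locally reflexive, and $V'$ and $W$ are locally reflexive. It follows that $\iota_WT\in\K_p^o$ implies $T\in\K_p^o$ when $V$ is $N$-maximal and $W$ is locally reflexive \cite[Cor.~7.14]{CDG}. To our knowledge these are the strongest results available, and the regularity of $\K_p^o$ has not been decided for any $p$.

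We decide it for every $p$. Our main result, Theorem \ref{thm-main}, states that for $1\le p,q\le\infty$ the implication
\[
\iota_WT\in\K_p^o(V,W'')\quad\Longrightarrow\quad T\in\K_q^o(V,W)
\]
holds for all $V$, $W$ and $T$ \emph{if and only if $p\le2\le q$}. In particular, $\K_p^o$ is regular if and only if $p=2$.

The paper is organized as follows. Section \ref{sec-prelim} collects notation and the results that we quote. Section \ref{sec-positive} contains the positive results. For $p=2$ no hypothesis is needed. For the other exponents all three local reflexivity assumptions can be deleted, and the approximation property can be weakened or moved to $W''/W$ (Theorem \ref{thm-nuclear} and Corollary \ref{cor-compact}). The role of approximation properties is the one familiar from nuclear operators on Banach spaces \cite{Gro,FJ,Rei}. The case $p=2$ rests on the homogeneity of $\Sc_2$, which was used in \cite{pOAP} to show that all operator spaces have the $2$-operator approximation property.

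The counterexamples cannot be imported from Banach spaces. There, every space is a quotient of some $\ell_1(I)$, and $\ell_\infty(I)$ has the metric approximation property. For operator spaces $\ell_\infty(I)$ is replaced by a product of matrix algebras, which in general lacks the approximation property \cite{Sza}. We need a quantitative form of this failure, and in Section \ref{sec-group} we obtain it by a direct computation with matrices over $\F_2[t]$. Two ideas there are borrowed. The products of six averages over root subgroups, and the way of passing from one product to the next, are adapted from Oppenheim's work on $SL_n(\mathbb Z)$ \cite{Opp}. The Fourier estimate on a Heisenberg group, with the dimension increased in order to reach exponents near $2$, comes from Lafforgue \cite{Laf} and Lafforgue and de la Salle \cite{LdlS}. We prove everything that we use from these two sources.

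In Section \ref{sec-negative} we build the counterexamples and prove the main theorem. They are block diagonal maps, in the spirit of the use of Kazhdan projections in \cite{Was,Oza}. Their codomains are locally reflexive, so $N$-maximality cannot be dropped from \cite[Cor.~7.14]{CDG}. In fact, for $p\ne2$, regularity holds on the predual of a von Neumann algebra exactly when the algebra is subhomogeneous (Corollary \ref{cor-vN}).

Finally, Section \ref{sec-adjoints} deals with the two hypotheses whose necessity is left open in \cite[Rem.~8.11]{CDG}. Complementation in the bidual can be omitted from the description of operator $p$-compact maps by their adjoints only when $p=2$. Coexactness can always be omitted from the description of completely $p$-summing maps.

\section{Notation and preliminaries}\label{sec-prelim}

Our notation is that of \cite{CDG}, and we refer to \cite{ER,PisB} for the general theory. Operator spaces are complete, $V'$ is the dual of $V$, and $\B_V=(B_{M_n(V)})_n$ is its closed matrix unit ball. We write $E_{ij}$ for matrix units and $p'$ for the exponent conjugate to $p$. The space $\Sc_\infty$ consists of the compact operators, and Schatten classes are paired by $\pair{a}{b}=\tr(a^tb)$. The matrix $(E_{ij})_{i,j}\in M_n(\Sc_1^n)=\CB(M_n,M_n)$ corresponds to the identity map, so it has norm one.

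We use the following facts, valid for $1\le p\le\infty$; see \cite[Chap.~1]{PisA}, and \cite{PisOH} for the last two.
\begin{enumerate}[(S1)]
\item The norm of $w\in\Sc_p[W]$ is the infimum of $\n{a}_{\Sc_{2p}}\n{v}_{\Sc_\infty[W]}\n{b}_{\Sc_{2p}}$ over the factorizations $w=a\cdot v\cdot b$. The same holds in $\Sc_p^n[W]$, with $a,b\in M_n$ and $v\in M_n(W)$. Hence
\[
\n{w}_{\Sc_p^n[W]}\le n^{1/p-1/q}\n{w}_{\Sc_q^n[W]}\qquad(p\le q\le\infty).
\]
\item A map $S$ acts entrywise on $\Sc_p[W]$ with norm at most $\n{S}_{\cb}$, and finitely supported matrices are dense in $\Sc_p[W]$.
\item $\Sc_p^n[W]'=\Sc_{p'}^n[W']$ isometrically.
\item $\Sc_p^n[\Sc_p^d]=\Sc_p^{nd}$ and $\Sc_p[\Sc_p^d]=\Sc_p^d[\Sc_p]$ isometrically.
\item $M_n(\Sc_p^d)$ is the interpolation space $(M_n(M_d),M_n(\Sc_1^d))_{1/p}$.
\item $\Sc_2$ is the operator Hilbert space $OH$. In particular $\n{S}_{\cb}=\n{S}$ for every bounded $S:\Sc_2\to\Sc_2$.
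\end{enumerate}

A matrix set $\mathbf K=(K_n)_n$, where $K_n\subseteq M_n(W)$, is \emph{relatively operator $p$-compact} if $\mathbf K\subseteq\Theta^w(\B_{\Sc_p'})$ at every matrix level for some $w\in\Sc_p[W]$. The infimum of $\n{w}$ over such $w$ is denoted by $\mathfrak m_p^o(\mathbf K)$. The norm of $\K_p^o(V,W)$ is $\kappa_p^o(T)=\mathfrak m_p^o(T(\B_V))$. For $p=\infty$ one says \emph{operator compact}. A map $T\in\CB(V,W)$ is \emph{completely compact} if for each $\varepsilon>0$ there is a finite-dimensional $F\subseteq W$ such that every matrix in $T(\B_V)$ is within $\varepsilon$ of a matrix over $F$.

For a matrix $x$ over $E$ and a matrix $w$ over $W$ put $x\bullet w=\sum_{i,j}x_{ij}\otimes w_{ij}$. The Chevet--Saphar norm \cite{CD} of $u\in E\otimes W$ is
\[
d_p^o(u)=\inf\big\{\n{x}_{\Sc_{p'}^n\otimes_{\min}E}\n{w}_{\Sc_p^n[W]}\;:\;u=x\bullet w,\ n\ge1\big\}.
\]
The operation $\bullet$ extends to a contractive bilinear map from $(\Sc_{p'}\hm E)\times\Sc_p[W]$ to the completion $E\hd W$, and every element of the completion has the form $x\bullet w$ \cite[Thm.~2.3]{CDG19}. Let $J:E\hd W\to E\hm W$ be the canonical contraction. The space $\Nu_o^p(V,W)$ of \emph{completely right $p$-nuclear} maps is $J(V'\hd W)\subseteq\CB(V,W)$, with the quotient norm $\nu_o^p$ \cite[Def.~2.1]{CDG19}. For $p=1$ these are the completely nuclear maps.

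Recall that $V$ is \emph{$N$-maximal} if $\n{S}_{\cb}=\n{S_N}$ for all maps $S$ defined on $V$, where $S_N$ is the $N$-th amplification. We abbreviate the completely metric approximation property to CMAP. We need three more known facts.
\begin{enumerate}[(K1)]
\item If $p\le q$, then $\K_p^o\subseteq\K_q^o$ and $\kappa_q^o\le\kappa_p^o$ \cite[Prop.~3.12]{CDG}.
\item Every $V$ admits a complete 1-quotient map $Q:Z\to V$, where $Z$ is an $\ell_1$-sum of spaces $\Sc_1^{n_i}$. For any such $Q$, we have $T\in\K_p^o(V,W)$ if and only if $TQ\in\Nu_o^p(Z,W)$, and then $\kappa_p^o(T)=\nu_o^p(TQ)$ \cite[Props.~3.7 and 3.8]{CDG19}.
\item $V$ is $N$-maximal if and only if one can take $Z=\ell_1(I;\Sc_1^N)$ in (K2). The dual of this space has the CMAP \cite[Lems.~7.10 and 2.1]{CDG}.
\end{enumerate}

Following Yew (see \cite[Sec.~3]{pOAP}), we say that $E$ has the \emph{$Y$-approximation property} if, given $x\in Y\hm E$ and $\varepsilon>0$, there is a finite-rank $S\in\CB(E,E)$ with $\n{(Id\otimes S)x-x}<\varepsilon$. For $Y=\Sc_\infty$ this is the operator approximation property (OAP). The strong OAP implies the $Y$-approximation property for all separable $Y$. Hence so do the completely bounded approximation property and the CMAP.

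\section{Regularity without local reflexivity}\label{sec-positive}

Throughout this section $1\le p\le\infty$. We regard $W$ as a subspace of $W''$ and write $\rho:W''\to W''/W$ for the quotient map. We begin with three lemmas on the norm $d_p^o$. The first is what makes local reflexivity unnecessary.

\begin{lemma}\label{lem-embedding}
For all operator spaces $E$ and $W$, the inclusion $E\otimes_{d_p^o}W\to E\otimes_{d_p^o}W''$ is isometric.
\end{lemma}

\begin{proof}
The inclusion is contractive by (S2). Let $u\in E\otimes W$ be written as $x\bullet w$, where $x\in\Sc_{p'}^n\otimes_{\min}E$ and $w$ is in the unit ball of $\Sc_p^n[W'']$. We must show that $d_p^o(u)\le\n{x}$ in $E\otimes W$.

Choose a finite-dimensional $F\subseteq E$ that contains the entries of $x$ and satisfies $u\in F\otimes W$. Identify $F\otimes W$ with $W^{\dim F}$ by means of a basis, and consider the convex set
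\[
\mathcal C=\{x\bullet w_0:\n{w_0}_{\Sc_p^n[W]}\le1\}\subseteq F\otimes W.
\]
Applying (S3) twice gives $\Sc_p^n[W'']=\Sc_p^n[W]''$. By Goldstine's theorem $u$ is in the weak closure of $\mathcal C$, and by Mazur's theorem it is in the norm closure. The norm of $E\otimes_{d_p^o}W$ is continuous on $W^{\dim F}$ and is at most $\n{x}$ on $\mathcal C$, which proves the claim.
\end{proof}

We may therefore identify $E\hd W$ with the closure of $E\otimes W$ in $E\hd W''$.

\begin{lemma}\label{lem-exact}
If $u\in E\hd W''$ and $(Id\otimes\rho)u=0$ in $E\hd(W''/W)$, then $u\in E\hd W$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, take $u_0\in E\otimes W''$ with $d_p^o(u-u_0)<\varepsilon$. Then $(Id\otimes\rho)u_0$ has norm less than $\varepsilon$. So it equals $x\bullet\bar w$, with $\n{x}_{\Sc_{p'}^n\otimes_{\min}E}\le1$ and $\n{\bar w}_{\Sc_p^n[W''/W]}<\varepsilon$. Factoring $\bar w$ as in (S1) and lifting the middle factor, we find $w\in\Sc_p^n[W'']$ with $\n{w}<\varepsilon$ and $(Id\otimes\rho)w=\bar w$. The algebraic tensor $u_0-x\bullet w$ is annihilated by $Id\otimes\rho$, so it belongs to $E\otimes W$. Its distance to $u$ is less than $2\varepsilon$.
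\end{proof}

\begin{lemma}\label{lem-injective}
The map $J:E\hd X\to E\hm X$ is injective in each of the following cases:
\begin{enumerate}[(a)]
\item $p=2$;
\item $E$ has the $\Sc_{p'}$-approximation property;
\item $X$ has the OAP.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=x\bullet w$ satisfy $Ju=0$, where $x\in\Sc_{p'}\hm E$ and $w\in\Sc_p[X]$. All slices of $u$ by functionals on $E$ or on $X$ vanish. Consequently $(S\otimes Id)u=0$ for every finite-rank $S\in\CB(E,E)$, and $(Id\otimes S)u=0$ for every finite-rank $S\in\CB(X,X)$.

(a) Let $H\subseteq\Sc_2$ be the closure of $\{(Id\otimes e')x:e'\in E'\}$, and let $P$ be the orthogonal projection onto $H$. Then $(P\otimes Id)x=x$, because both sides have the same slices. Also $\Theta^w$ vanishes on $H$, since
\[
\Theta^w\big((Id\otimes e')x\big)=(e'\otimes Id)u=0.
\]
Take finite-rank orthogonal projections $P_k\le P$ that converge strongly to $P$. They are complete contractions by (S6), so $x_k=(P_k\otimes Id)x$ converges to $x$ in $\Sc_2\hm E$. Each $x_k$ is a finite sum $\sum_ih_i\otimes e_i$ with $h_i\in H$. Thus $x_k\bullet w=\sum_ie_i\otimes\Theta^w(h_i)=0$, and $u=\lim_kx_k\bullet w=0$.

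(b) For every finite-rank $S\in\CB(E,E)$ we have
\[
d_p^o(u)=d_p^o\big(u-(S\otimes Id)u\big)\le\n{x-(Id\otimes S)x}\,\n{w},
\]
and the right-hand side can be made arbitrarily small.

(c) Write $w=a\cdot v\cdot b$ as in (S1). For every finite-rank $S\in\CB(X,X)$ we have
\[
d_p^o(u)=d_p^o\big(u-(Id\otimes S)u\big)\le\n{x}\n{a}_{\Sc_{2p}}\n{v-(Id\otimes S)v}_{\Sc_\infty[X]}\n{b}_{\Sc_{2p}},
\]
and we conclude in the same way.
\end{proof}

Case (b) of the next theorem contains \cite[Thm.~7.13]{CDG}.

\begin{theorem}\label{thm-nuclear}
Let $T\in\CB(V,W)$ satisfy $\iota_WT\in\Nu_o^p(V,W'')$. Assume one of the following:
\begin{enumerate}[(a)]
\item $p=2$;
\item $V'$ has the $\Sc_{p'}$-approximation property (for instance, the CMAP);
\item $W''/W$ has the OAP.
\end{enumerate}
Then $T\in\Nu_o^p(V,W)$ and $\nu_o^p(T)=\nu_o^p(\iota_WT)$.
\end{theorem}

\begin{proof}
Take any $u\in V'\hd W''$ with $Ju=\iota_WT$. The tensor $(Id\otimes\rho)u$ induces the map $\rho\,\iota_WT=0$, so it is zero by Lemma \ref{lem-injective}. By Lemmas \ref{lem-exact} and \ref{lem-embedding}, $u$ belongs to $V'\hd W$ and has the same norm there. Hence $T\in\Nu_o^p(V,W)$ and $\nu_o^p(T)\le d_p^o(u)$. The infimum over $u$ gives $\nu_o^p(T)\le\nu_o^p(\iota_WT)$, and the ideal property gives the reverse inequality.
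\end{proof}

\begin{corollary}\label{cor-compact}
Let $T\in\CB(V,W)$ satisfy $\iota_WT\in\K_p^o(V,W'')$. If $p=2$, or $V$ is $N$-maximal for some $N$, or $W''/W$ has the OAP, then $T\in\K_p^o(V,W)$ and $\kappa_p^o(T)=\kappa_p^o(\iota_WT)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-nuclear} to $TQ$, with $Q$ as in (K2). In the $N$-maximal case choose $Q$ as in (K3).
\end{proof}

A matrix set has \emph{finite height} if only finitely many of its levels are nonempty. The following result removes local reflexivity from \cite[Prop.~8.9]{CDG}.

\begin{corollary}\label{cor-sets}
Let $\mathbf K$ be a matrix set over $W$ that is relatively operator $p$-compact in $W''$. If $p=2$, or $\mathbf K$ has finite height, or $W''/W$ has the OAP, then $\mathbf K$ is relatively operator $p$-compact in $W$, and $\mathfrak m_p^o(\mathbf K)=\mathfrak m_p^o(\iota_W\mathbf K)$.
\end{corollary}

\begin{proof}
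The set $\mathbf K$ is completely bounded. Each $x\in\mathbf K$, say of size $n_x$, is a map $\Sc_1^{n_x}\to W$, and together these maps define $u_{\mathbf K}:\ell_1(\{\Sc_1^{n_x}\}_{x\in\mathbf K})\to W$. By \cite[Thm.~8.6]{CDG}, $\mathbf K$ is relatively operator $p$-compact if and only if $u_{\mathbf K}$ is operator $p$-compact, and then $\mathfrak m_p^o(\mathbf K)=\kappa_p^o(u_{\mathbf K})$. We have $u_{\iota_W\mathbf K}=\iota_Wu_{\mathbf K}$, and the domain is $N$-maximal when all $n_x\le N$. So Corollary \ref{cor-compact} applies.
\end{proof}

\section{Averages in a group of polynomial matrices}\label{sec-group}

In this section and the next we fix $2<r<\infty$ and an integer $m$ so large that
\[
\gamma:=\frac m2-\frac{m+2}{r}>0.
\]
Let $\Gamma=GL_{3m}(\F_2[t])$. We view its elements as $3\times3$ block matrices with blocks of size $m$, and we regard finitely supported measures on $\Gamma$ as elements of the group algebra $\C[\Gamma]$.

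For $i\ne j$ in $\{1,2,3\}$ and $\xi\in M_m(\F_2[t])$, let $e_{ij}(\xi)$ be the identity matrix with $\xi$ inserted in the block $(i,j)$. Then $e_{ij}(\xi)e_{ij}(\xi')=e_{ij}(\xi+\xi')$. If $\{i,j,k\}=\{1,2,3\}$, then $e_{ik}(\zeta)$ commutes with $e_{ij}(\xi)$ and with $e_{jk}(\eta)$, and, the characteristic being $2$,
\begin{equation}\label{eq-comm}
e_{jk}(\eta)e_{ij}(\xi)=e_{ij}(\xi)e_{jk}(\eta)e_{ik}(\xi\eta).
\end{equation}
For a finite additive subgroup $A$ of $M_m(\F_2[t])$, let $[A]_{ij}$ be the uniform probability measure on $e_{ij}(A)$. Let $\mathcal P_a$ be the group of $m\times m$ matrices whose entries have degree less than $a$, and put $X_{ij}(a)=[\mathcal P_a]_{ij}$. From \eqref{eq-comm} we get
\begin{equation}\label{eq-switch}
X_{ij}(a)X_{ik}(c)X_{jk}(b)=X_{jk}(b)X_{ik}(c)X_{ij}(a)\qquad\text{if }c\ge a+b.
\end{equation}

We shall show that the probability measures
\begin{equation}\label{eq-mu}
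\mu_n=X_{12}(n)\,X_{13}(2n)\,X_{23}(n)\,X_{21}(n)\,X_{31}(2n)\,X_{32}(n)
\end{equation}
change very little from one value of $n$ to the next. The change is measured by seminorms that are adapted to the definition of $d_p^o$.

\begin{definition}\label{def-tile}
Let $L\ge1$ be an integer. An \emph{$L$-tile} is an expression
\begin{equation}\label{eq-tile}
\frac1N\sum_{s,s'=1}^Ny_{ss'}\,\alpha_s\beta_{s'}\in\C[\Gamma],
\end{equation}
where $y\in M_N$, the elements $\alpha_1,\dots,\alpha_N\in\Gamma$ are distinct modulo $t^L$, and so are $\beta_1,\dots,\beta_N\in\Gamma$. Its \emph{cost} is $N^{1/r}\n{y}_{M_N}$. For $f\in\C[\Gamma]$, let $|f|_L$ be the infimum of the total cost over all ways of writing $f$ as a finite sum of $L$-tiles.
\end{definition}

Tiles with $N=1$ show that $|f|_L$ is finite, and $|\cdot|_L$ is a seminorm. It is invariant under left and right translations. Therefore it does not increase when $f$ is multiplied on either side by a probability measure. It is also invariant under the linear extension of $g\mapsto g^{-1}$, which exchanges the two families in \eqref{eq-tile} and transposes $y$.

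\begin{lemma}\label{lem-move}
Let $\{i,j,k\}=\{1,2,3\}$, and let $a,b,c,h,L$ be positive integers with
\[
h\le\min\{a,b\},\qquad h\le c+1\le a+b-h,\qquad a+b\le L.
\]
Put $D=X_{ik}(c)-X_{ik}(c+1)$. Then
\[
|X_{ij}(a)\,D\,X_{jk}(b)|_L=|X_{jk}(b)\,D\,X_{ij}(a)|_L\le m^22^{-\gamma h}.
\]
\end{lemma}

\begin{proof}
The two elements are exchanged by inversion, so it is enough to consider the first. For $1\le u,v\le m$ let $z_{uv}=e_{ik}(t^cE_{uv})$. Since $X_{ik}(c+1)=X_{ik}(c)\prod_{u,v}\frac12(1+z_{uv})$, telescoping gives
\[
D=\sum_{u,v}\lambda_{uv}\,X_{ik}(c)\,\tfrac12(1-z_{uv}),
\]
where each $\lambda_{uv}$ is a probability measure on the subgroup $e_{ik}(M_m(\F_2[t]))$. We fix $(u,v)$ and bound the corresponding term by $2^{-\gamma h}$.

By the hypotheses there are integers $0\le a_0\le a-h$ and $0\le b_0\le b-h$ with $a_0+b_0=c-h+1$. Define the $\F_2$-vector spaces
\begin{align*}
A&=\spa\{t^eE_{uw}:a_0\le e<a_0+h,\ 1\le w\le m\}\subseteq\mathcal P_a,\\
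B&=\spa\{t^eE_{wv}:b_0\le e<b_0+h,\ 1\le w\le m\}\subseteq\mathcal P_b,\\
C&=\spa\{t^eE_{uv}:c-h<e<c+h\}\subseteq\mathcal P_{a+b},\\
C_0&=\spa\{t^eE_{uv}:c-h<e<c\}\subseteq\mathcal P_c.
\end{align*}
Then $AB\subseteq C$, $|A|=|B|=2^{mh}$ and $|C|=2^{2h-1}$. The term to be estimated equals $\lambda_{uv}X_{ik}(c)X_{ij}(a)\,f\,X_{jk}(b)$, where
\[
f=[A]_{ij}\,[B]_{jk}\,[C_0]_{ik}\,\tfrac12(1-z_{uv}).
\]
It suffices to exhibit $f$ as an $L$-tile of cost at most $2^{-\gamma h}$.

Define $\theta:C\to\mathbb R$ by $[C_0]_{ik}\frac12(1-z_{uv})=\sum_{\zeta\in C}\theta(\zeta)e_{ik}(\zeta)$. Let $N=|A||C|$. For $(\eta,\zeta)\in B\times C$ and $(\xi,\zeta')\in A\times C$ put
\begin{gather*}
\alpha_{(\eta,\zeta)}=e_{jk}(\eta)e_{ik}(\zeta),\qquad\beta_{(\xi,\zeta')}=e_{ij}(\xi)e_{ik}(\zeta'),\\
y_{(\eta,\zeta),(\xi,\zeta')}=|A|^{-1}\theta(\zeta+\zeta'+\xi\eta).
\end{gather*}
All degrees involved are less than $L$, so each of the two families consists of elements that are distinct modulo $t^L$. By \eqref{eq-comm},
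\[
\alpha_{(\eta,\zeta)}\beta_{(\xi,\zeta')}=e_{ij}(\xi)e_{jk}(\eta)e_{ik}(\zeta+\zeta'+\xi\eta).
\]
For fixed $\xi$ and $\eta$, the sum $\zeta+\zeta'+\xi\eta$ takes each value in $C$ exactly $|C|$ times. Hence the tile \eqref{eq-tile} is equal to $f$.

To compute $\n{y}$, let $\chi:C\to\{\pm1\}$ be a character and $\widehat\theta(\chi)=\sum_\zeta\theta(\zeta)\chi(\zeta)$. For $\varphi\in\ell_2(A)$ we have
\[
y(\varphi\otimes\chi)=|A|^{-1}\widehat\theta(\chi)\,(H_\chi\varphi)\otimes\chi,\qquad H_\chi=\big(\chi(\xi\eta)\big)_{\eta\in B,\,\xi\in A}.
\]
Now $\widehat\theta(\chi)=1$ if $\chi$ is trivial on $C_0$ and $\chi(t^cE_{uv})=-1$, and otherwise $\widehat\theta(\chi)=0$. Take $\chi$ of the first kind and $0\ne\xi\in A$. Choose a nonzero entry $\xi_{uw}$, let $e$ be its degree, and put $\eta=t^{c-e}E_{wv}$. Then $\eta\in B$ and $\xi\eta\in t^cE_{uv}+C_0$, so $\chi(\xi\eta)=-1$. Thus distinct columns of $H_\chi$ are distinct characters of $B$, and $\n{H_\chi}=|A|^{1/2}$. It follows that $\n{y}\le2^{-mh/2}$, and the cost is at most $2^{(m+2)h/r-mh/2}=2^{-\gamma h}$.
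\end{proof}

Lemma \ref{lem-move} lets us modify the four inner factors of $\mu_n$. The two outer factors are reached by means of \eqref{eq-switch}, as in \cite{Opp}.

\begin{proposition}\label{prop-cauchy}
For $n\ge2$ we have $|\mu_{n+1}-\mu_n|_{3n+3}\le(4n+8)\,m^2\,2^{-\gamma(n-1)}$.
\end{proposition}

\begin{proof}
Put
\begin{align*}
F(a_1,\dots,a_6)&=X_{12}(a_1)X_{13}(a_2)X_{23}(a_3)X_{21}(a_4)X_{31}(a_5)X_{32}(a_6),\\
G(a_1,\dots,a_6)&=X_{23}(a_1)X_{13}(a_2)X_{12}(a_3)X_{32}(a_4)X_{31}(a_5)X_{21}(a_6).
\end{align*}
In both products, any three consecutive factors have the form $X_{ij}X_{ik}X_{jk}$ or $X_{jk}X_{ik}X_{ij}$. Apply Lemma \ref{lem-move} with $h=n-1$ and $L=3n+3$, and suppose that all parameters are at least $n$. We may then change an inner parameter by one, with an error of at most $m^22^{-\gamma(n-1)}$, provided that the sum $\Sigma$ of its two neighbors is at most $3n+3$ and that its old and new values are at most $\Sigma-n+1$. Moreover, \eqref{eq-switch} gives
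\[
F(a_1,\dots,a_6)=G(a_3,a_2,a_1,a_6,a_5,a_4)\quad\text{if }a_2\ge a_1+a_3\text{ and }a_5\ge a_4+a_6.
\]
In the table below, each row with a step count is obtained from the previous row by that many unit changes of a single parameter.
\[
\begin{array}{l|c|c}
\text{measure}&\Sigma&\text{steps}\\\hline
F(n,\,2n,\,n,\,n,\,2n,\,n)=\mu_n&&\\
F(n,\,2n,\,2n+1,\,n,\,2n,\,n)&3n&n+1\\
F(n,\,2n+2,\,2n+1,\,n,\,2n,\,n)&3n+1&2\\
F(n,\,2n+2,\,n+1,\,n,\,2n,\,n)&3n+2&n\\
F(n,\,2n+2,\,n+1,\,2n+1,\,2n,\,n)&3n+1&n+1\\
F(n,\,2n+2,\,n+1,\,2n+1,\,2n+2,\,n)&3n+1&2\\
F(n,\,2n+2,\,n+1,\,n+1,\,2n+2,\,n)&3n+3&n\\
\quad=G(n+1,\,2n+2,\,n,\,n,\,2n+2,\,n+1)&&\\
G(n+1,\,2n+2,\,n+1,\,n,\,2n+2,\,n+1)&3n+2&1\\
G(n+1,\,2n+2,\,n+1,\,n+1,\,2n+2,\,n+1)=\mu_{n+1}&3n+3&1
\end{array}
\]
All the changes are allowed, and there are $4n+8$ of them.
\end{proof}

We shall evaluate these measures in the following representations.

\begin{lemma}\label{lem-reps}
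For each $l\ge1$ there is a representation $\pi_l$ of $\Gamma$ by real orthogonal matrices, of some finite size $d_l$, such that:
\begin{enumerate}[(a)]
\item $\tr\pi_l(g)=0$ unless $g\equiv1\pmod{t^l}$;
\item for $n>\max\{l,l'\}$, the matrix $(\pi_l\otimes\pi_{l'})(\mu_n)$ does not depend on $n$, and it is zero if $l\ne l'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Lambda\in M_{3m}(\F_2)$ with irreducible characteristic polynomial, so that $\Lambda$ has no nontrivial invariant subspace. The finite group $GL_{3m}(\F_2[t]/(t^{l+1}))$ contains the abelian normal subgroup $K=\{1+t^lY:Y\in M_{3m}(\F_2)\}$, which has the character $1+t^lY\mapsto(-1)^{\tr(\Lambda Y)}$. Let $\pi_l$ be the induced representation, pulled back to $\Gamma$. It acts by signed permutation matrices. Since $K$ is normal, the character of the induced representation vanishes off $K$, which gives (a).

The matrix $\pi_l(g)$ depends only on $g$ modulo $t^{l+1}$. For $a>l$, the reduction of $X_{ij}(a)$ modulo $t^{l+1}$ does not depend on $a$. This proves the first assertion in (b).

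For the second, we claim that $\pi_l$ has no nonzero vector fixed by
\[
H_l=\{e_{12}(t^l\xi)e_{13}(t^l\eta):\xi,\eta\in M_m(\F_2)\}.
\]
Indeed, on $K$ the induced representation is a sum of characters $1+t^lY\mapsto(-1)^{\tr(\Lambda'Y)}$ with $\Lambda'$ conjugate to $\Lambda$. If one of them were trivial on $H_l$, the blocks $(2,1)$ and $(3,1)$ of $\Lambda'$ would vanish. Then $\F_2^m\oplus0\oplus0$ would be invariant under $\Lambda'$, which is impossible.

Now let $n>l>l'$. The representation $\pi_{l'}$ is trivial on $H_l$, so $\pi_l\otimes\pi_{l'}$ has no nonzero $H_l$-fixed vector either. Since $X_{12}(n)X_{13}(2n)$ is the uniform measure on a finite group containing $H_l$, its image under $\pi_l\otimes\pi_{l'}$ is zero. Hence so is that of $\mu_n$. The case $l'>l$ is symmetric.
\end{proof}

\section{Failure of regularity for $p\ne2$}\label{sec-negative}

For $1\le q\le\infty$, let $L_q^d$ be the operator space $\Sc_q^d$ with all its matrix norms multiplied by $d^{-1/q}$. Unitary matrices have norm one in it. With $d_l$ as in Lemma \ref{lem-reps}, put
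\[
Z=\ell_1(\{\Sc_1^{d_l}\}_{l\ge1}),\qquad W_q=c_0(\{L_q^{d_l}\}_{l\ge1}).
\]
Then $Z'=\ell_\infty(\{M_{d_l}\}_l)=W_\infty''$ and $W_q''=\ell_\infty(\{L_q^{d_l}\}_l)$. The truncations to finitely many coordinates are complete contractions $W_q''\to W_q$ that converge to the identity in the point-weak$^*$ topology. So $W_q$ is locally reflexive. It is also separable and has the CMAP.

For $g\in\Gamma$, the sequence $\pi(g)=(\pi_l(g))_l$ belongs both to $Z'$ and to $W_q''$. Define a linear map
\[
\Phi:\C[\Gamma]\to Z'\otimes W_q'',\qquad\Phi(g)=\pi(g)\otimes\pi(g).
\]
The next lemma converts the seminorms of Definition \ref{def-tile} into tensor norms.

\begin{lemma}\label{lem-tile}
Let $f\in\C[\Gamma]$ and $L\ge1$. Then:
\begin{enumerate}[(a)]
\item $d_r^o(\Phi f)\le|f|_L$ in $Z'\otimes W_\infty''$;
\item $d_1^o(\Phi f)\le L\,|f|_L$ in $Z'\otimes W_{r'}''$.
\end{enumerate}
\end{lemma}

\begin{proof}
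It suffices to estimate $\Phi f$ in terms of the cost when $f$ is a tile \eqref{eq-tile}. Consider the $N\times N$ matrices
\[
\Omega=\big(\pi(\alpha_s)\pi(\beta_{s'})\big)_{s,s'},\qquad\Omega^y=\big(y_{ss'}\pi(\alpha_s)\pi(\beta_{s'})\big)_{s,s'}.
\]
Then
\begin{equation}\label{eq-two-ways}
\Phi f=\tfrac1N\,\Omega\bullet\Omega^y=\tfrac1N\,\Omega^y\bullet\Omega.
\end{equation}
The matrix $\Omega^y$ is $y\otimes1$ multiplied on both sides by diagonal unitaries, so $\n{\Omega^y}_{M_N(Z')}=\n{y}$. In particular $\n{\Omega}_{M_N(Z')}=N$. When $l$ is fixed we write $d=d_l$, $U_s=\pi_l(\alpha_s)$, $V_s=\pi_l(\beta_s)$ and $\Omega_l=(U_sV_{s'})_{s,s'}$.

(a) The norm of $\Omega_l$ in $M_d(M_N)$ is $N$. As an element of $M_d(\Sc_1^N)=\CB(M_N,M_d)$ it is the map $z\mapsto\sum z_{ss'}U_sV_{s'}$, whose completely bounded norm is at most
\[
\Big\|\sum_sU_sU_s^*\Big\|^{1/2}\Big\|\sum_sV_s^*V_s\Big\|^{1/2}=N.
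\]
By (S5), $\n{\Omega_l}_{M_d(\Sc_{r'}^N)}\le N$ for all $l$, that is, $\n{\Omega}_{\Sc_{r'}^N\otimes_{\min}Z'}\le N$. By (S1), $\n{\Omega^y}_{\Sc_r^N[W_\infty'']}\le N^{1/r}\n{y}$. The first expression in \eqref{eq-two-ways} now gives $d_r^o(\Phi f)\le N^{1/r}\n{y}$.

(b) By the second expression in \eqref{eq-two-ways}, it is enough to show that
\begin{equation}\label{eq-goal}
\n{\Omega}_{\Sc_1^N[W_{r'}'']}\le L\,N^{1+1/r}.
\end{equation}
We treat the coordinates $l<L$ one at a time and the coordinates $l\ge L$ all at once.

For any $l$, (S4) shows that the norm of $\Omega_l$ in $\Sc_{r'}^N[L_{r'}^d]$ is the $\Sc_{r'}$-norm of the $N\times N$ matrix of ones, which is $N$. By (S1), $\n{\Omega_l}_{\Sc_1^N[L_{r'}^d]}\le N^{1+1/r}$.

Let $l\ge L$. By Lemma \ref{lem-reps}(a), the families $(U_s)_s$ and $(V_s^t)_s$ are orthonormal for the inner product $(a\,|\,b)=d^{-1}\tr(b^*a)$. The norm of $\Omega_l$ in $M_N(L_1^d)$ is the completely bounded norm of the map $M_d\to M_N$ given by
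\[
z\mapsto\big(d^{-1}\tr((U_sV_{s'})^tz)\big)_{s,s'}=\big((zV_{s'}^t\,|\,U_s)\big)_{s,s'}.
\]
This map is the representation of $M_d$ by left multiplication, compressed by two isometries. So it is a complete contraction. Since $\n{\Omega_l}_{M_N(L_\infty^d)}=N$, (S5) yields $\n{\Omega_l}_{M_N(L_{r'}^d)}\le N^{1/r}$. Therefore $(\Omega_l)_{l\ge L}$ has norm at most $N^{1/r}$ in $M_N(W_{r'}'')$. By (S1), its norm in $\Sc_1^N[W_{r'}'']$ is at most $N^{1+1/r}$. Adding the $L$ pieces gives \eqref{eq-goal}.
\end{proof}

Define $T_l:\Sc_1^{d_l}\to L_q^{d_l}$ by
\[
T_l(z)=\sum_{g\in\Gamma}\mu_{l+1}(g)\,\pair{\pi_l(g)}{z}\,\pi_l(g).
\]
It is an average of rank-one maps of norm one, hence a complete contraction. So we obtain, for every $q$, a complete contraction
\[
T:Z\to W_q,\qquad T\big((z_l)_l\big)=(T_lz_l)_l.
\]

\begin{theorem}\label{thm-examples}
The map $T$ has the following properties.
\begin{enumerate}[(a)]
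\item $T:Z\to W_\infty$ is neither operator compact nor completely compact, but $\iota_{W_\infty}T$ is completely right $r$-nuclear.
\item $T:Z\to W_{r'}$ is not operator $r'$-compact, but $\iota_{W_{r'}}T$ is completely nuclear.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(p,q)$ be $(r,\infty)$ in case (a) and $(1,r')$ in case (b). By Lemma \ref{lem-tile} and Proposition \ref{prop-cauchy},
\[
\sum_{n\ge2}d_p^o(\Phi\mu_{n+1}-\Phi\mu_n)\le m^2\sum_{n\ge2}(3n+3)(4n+8)2^{-\gamma(n-1)}<\infty.
\]
So $\Phi\mu_n$ converges to some $u\in Z'\hd W_q''$. The map $Ju:Z\to W_q''$ is determined by its blocks $\Sc_1^{d_l}\to L_q^{d_{l'}}$, and these correspond to the tensors $\lim_n(\pi_l\otimes\pi_{l'})(\mu_n)$. By Lemma \ref{lem-reps}(b), the block is $T_l$ if $l=l'$ and zero otherwise. Thus $\iota_{W_q}T=Ju\in\Nu_o^p(Z,W_q'')$.

Suppose that $T(\B_Z)\subseteq\Theta^w(\B_{\Sc_q'})$ for some $w\in\Sc_q[W_q]$. Let $R_l:W_q\to L_q^{d_l}$ be the coordinate map, and put $w_l=(Id\otimes R_l)w$. The $R_l$ are complete contractions and $\n{R_lx}\to0$ for each $x\in W_q$. By (S2), $\n{w_l}\to0$. We reach a contradiction by showing that $\n{w_l}\ge1$ for every $l$.

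Write $d=d_l$. Since $(E_{ij})_{i,j}$ has norm one in $M_d(\Sc_1^d)$, there is $\sigma$ in the unit ball of $M_d(\Sc_q')$ with $T_l(E_{ij})=\Theta^{w_l}(\sigma_{ij})$ for all $i,j$. Let $w^{ij}\in\Sc_q$ be the scalar matrix formed by the $(i,j)$ coordinates of the entries of $w_l$. As $\pi_l(g)$ is real orthogonal,
\[
\sum_{i,j}\pair{\sigma_{ij}}{w^{ij}}=\sum_{i,j}\big(T_l(E_{ij})\big)_{ij}=\sum_g\mu_{l+1}(g)\sum_{i,j}\pi_l(g)_{ij}^2=d.
\]
On the other hand, (S3), (S1) and (S4) bound the left-hand side by
\[
\n{\sigma}_{\Sc_{q'}^d[\Sc_q']}\n{(w^{ij})}_{\Sc_q^d[\Sc_q]}\le d^{1/q'}d^{1/q}\n{w_l}_{\Sc_q[L_q^d]}=d\n{w_l}.
\]
Hence $T$ is not operator $q$-compact.

Finally, let $q=\infty$. The matrix $(T_l(E_{ij}))_{i,j}=(\pi_l\otimes\pi_l)(\mu_{l+1})$ fixes the vector $\sum_ie_i\otimes e_i$, so $\n{T_l}_{\cb}\ge1$. Suppose that every matrix in $T(\B_Z)$ were within $1/2$ of a matrix over a finite-dimensional $F\subseteq W_\infty$. Then $\n{T_l}_{\cb}\le\frac12+\frac32\n{R_l|_F}_{\cb}$, and the right-hand side tends to $1/2$. So $T$ is not completely compact.
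\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thm-main}
Let $1\le p,q\le\infty$. The following are equivalent:
\begin{enumerate}[(i)]
\item For all operator spaces $V,W$ and all $T\in\CB(V,W)$, if $\iota_WT$ is operator $p$-compact, then $T$ is operator $q$-compact.
\item $p\le2\le q$.
\end{enumerate}
When they hold, $\kappa_q^o(T)\le\kappa_p^o(\iota_WT)$. When they fail, there is a counterexample with $V=\Sc_1$ and with $W$ separable, locally reflexive and having the CMAP. If $p>2$, one can take $W=\Sc_\infty$.

In particular, each of the ideals $\K_p^o$ and $\Nu_o^p$ is regular if and only if $p=2$.
\end{theorem}

\begin{proof}
If $p\le2\le q$, then (K1) and Corollary \ref{cor-compact} give (i), with
\[
\kappa_q^o(T)\le\kappa_2^o(T)=\kappa_2^o(\iota_WT)\le\kappa_p^o(\iota_WT).
\]

By (K2), completely right $p$-nuclear and operator $p$-compact maps on $Z$ are the same. If $p>2$, choose a finite $r$ with $2<r\le p$ and use Theorem \ref{thm-examples}(a). By (K1), $\iota_{W_\infty}T$ is operator $p$-compact, while $T$ is not operator $q$-compact for any $q$. If $q<2$, choose $2<r<\infty$ with $q\le r'$ and use Theorem \ref{thm-examples}(b). By (K1), $\iota_{W_{r'}}T$ is operator $p$-compact for every $p$, while $T$ is not operator $q$-compact.

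The spaces $Z$ and $W_\infty$ are block diagonal subspaces of $\Sc_1$ and $\Sc_\infty$, so they are ranges of completely contractive projections. By the ideal property, we may replace $Z$ by $\Sc_1$ and $W_\infty$ by $\Sc_\infty$.

The assertion about $\K_p^o$ is the case $p=q$. The one about $\Nu_o^p$ follows from Theorem \ref{thm-nuclear}(a) and the same examples on $Z$.
\end{proof}

The matrix sets $T(\B_Z)$ show that, for $p\ne2$, finite height cannot be dropped from \cite[Prop.~8.9]{CDG}. Among noncommutative $L_1$-spaces we can say exactly which domains behave well. Recall that a $C^*$-algebra is \emph{subhomogeneous} if the dimensions of its irreducible representations are bounded.

\begin{corollary}\label{cor-vN}
Let $1\le p\le\infty$ with $p\ne2$, and let $V$ be the operator space predual of a von Neumann algebra $\mathcal M$. The following are equivalent:
\begin{enumerate}[(i)]
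\item For all $W$ and all $T\in\CB(V,W)$, if $\iota_WT$ is operator $p$-compact, then so is $T$.
\item $\mathcal M$ is subhomogeneous.
\item $V$ is $N$-maximal for some $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
(ii)$\Rightarrow$(iii): The algebra $\mathcal M$ embeds in some $\ell_\infty(I;M_N)$. By Smith's lemma, every map $S$ defined on $V$ satisfies $\n{S}_{\cb}=\n{S'}_{\cb}=\n{(S')_N}=\n{S_N}$.

(iii)$\Rightarrow$(i): This is Corollary \ref{cor-compact}.

(i)$\Rightarrow$(ii): Let $T:Z\to W$ be the counterexample for $q=p$ found in the proof of Theorem \ref{thm-main}, and suppose that $\mathcal M$ is not subhomogeneous. Then either $\mathcal M$ has summands of type $\mathrm I_n$ for arbitrarily large finite $n$, or it has a nonzero summand with no finite type I part. In both cases it contains mutually orthogonal nonzero projections, the $l$-th of which is a sum of $d_l$ equivalent orthogonal projections. This gives an injective normal $*$-homomorphism $Z'\to\mathcal M$. Its preadjoint $Q:V\to Z$ is a complete 1-quotient, so $\B_Z\subseteq2Q(\B_V)$. Hence $TQ$ is not operator $p$-compact, although $\iota_WTQ$ is.
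\end{proof}

\section{Adjoints and completely $p$-summing maps}\label{sec-adjoints}

Let $\mathcal{QN}_p^o$, with norm $q\nu_p^o$, denote the ideal of quasi completely $p$-nuclear maps \cite[Def.~4.5]{CDG}. We need only the following facts about it, from \cite[Prop.~4.6 and Lem.~6.4]{CDG}.
\begin{enumerate}[(Q1)]
\item If $S\in\K_p^o$, then $S'\in\mathcal{QN}_p^o$ and $q\nu_p^o(S')\le\kappa_p^o(S)$.
\item $S\in\mathcal{QN}_p^o$ if and only if $S'\in\K_p^o$, and then $q\nu_p^o(S)=\kappa_p^o(S')$.
\item Each $S\in\mathcal{QN}_p^o$ is completely $p$-summing, and $\pi_p^o(S)\le q\nu_p^o(S)$.
\end{enumerate}
Here $\pi_p^o(S)$ is the norm of $Id\otimes S:\Sc_p\otimes_{\min}V\to\Sc_p[W]$, and $S:V\to W$ is \emph{completely $p$-summing} when this norm is finite.

The converse of (Q1) is proved in \cite[Prop.~4.7]{CDG} for codomains that are completely contractively complemented in their biduals. We can now see when such a hypothesis is needed.

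\begin{corollary}\label{cor-adjoint}
The equivalence
\[
T\in\K_p^o(V,W)\iff T'\in\mathcal{QN}_p^o(W',V')
\]
holds for all $V$, $W$ and $T\in\CB(V,W)$ if and only if $p=2$. For arbitrary $p$ it holds, with equal norms, under any of the hypotheses of Corollary \ref{cor-compact}.
\end{corollary}

\begin{proof}
We have $T'=(\iota_WT)'\iota_{W'}$ and $\iota_WT=T''\iota_V$. So (Q1) and (Q2) show that $T'\in\mathcal{QN}_p^o$ if and only if $\iota_WT\in\K_p^o$, with equal norms. Now apply Theorem \ref{thm-main} and Corollary \ref{cor-compact}.
\end{proof}

Our last result is \cite[Thm.~6.6]{CDG} without the assumption that $W'$ be $\lambda$-subcoexact.

\begin{theorem}\label{thm-summing}
Let $1\le p<\infty$ and $T\in\CB(V,W)$. Then $T$ is completely $p$-summing if and only if $T'$ sends relatively operator compact matrix sets over $W'$ to relatively operator $p$-compact matrix sets over $V'$.
\end{theorem}

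\begin{proof}
The direct implication is proved in \cite[Thm.~6.6]{CDG} with no extra assumption. For the converse we start as is done there. By the closed graph theorem, there is a constant $C$ with $\kappa_p^o(T'S)\le C\kappa_\infty^o(S)$ for all $S\in\K_\infty^o(\Sc_1,W')$. Let $A\in\CB(W,M_n)$ correspond to $v\in M_n(W')$. Then $\Theta^v:\Sc_1\to W'$ is $A'$ preceded by the truncation onto $\Sc_1^n$, and $\kappa_\infty^o(\Theta^v)\le\n{v}=\n{A}_{\cb}$. By (Q3) and (Q2),
\begin{equation}\label{eq-AT}
\pi_p^o(AT)\le\kappa_p^o(T'A')\le C\n{A}_{\cb}.
\end{equation}

Let $x\in\Sc_p^n\otimes_{\min}V$, $w=(Id\otimes T)x$ and $\varepsilon>0$. By (S3) and (S1), $w$ has a norming functional of the form $a\cdot v\cdot b$, where $a,b$ are in the unit ball of $\Sc_{2p'}^n$ and $\n{v}_{M_n(W')}\le1+\varepsilon$. Let $A:W\to M_n$ correspond to $v$, so that $v_{ij}=A'E_{ij}$. The matrix $a\cdot(E_{ij})\cdot b$ is in the unit ball of $\Sc_{p'}^n[\Sc_1^n]$, and $Id\otimes A'$ sends it to $a\cdot v\cdot b$. Therefore, by \eqref{eq-AT},
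\[
\n{w}_{\Sc_p^n[W]}=\pair{a\cdot v\cdot b}{w}\le\n{(Id\otimes AT)x}_{\Sc_p^n[M_n]}\le C(1+\varepsilon)\n{x}.
\]
Since $n$ and $\varepsilon$ are arbitrary, $\pi_p^o(T)\le C$.
\end{proof}

\begin{remark}
For $p\ne2$ we have not characterized the domains on which $\K_p^o$ is regular, except among preduals of von Neumann algebras. Nor have we determined whether the codomain of a counterexample can be $\Sc_\infty$ when $p<2$.
\end{remark}

\end{document}
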